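# Andô's dilation theorem for cycle-free relations, with sharp error bounds and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Sau's Schäffer-type construction of Andô dilations from the relation $ab=ba$ to every system of word relations that is cycle-free in the sense of Adian. The contractions need not satisfy the relations: we find the least possible error in the dilated relations and attain it for all relations at once. For single relations and for homogeneous systems, we determine exactly when the unitary dilation theorem holds. We also give the Schäffer-type unitary dilation of a commuting pair that Sau asked for.

## 1. Introduction

Let $T=(T_s)_{s\in S}$ be contractions on a Hilbert space $H\neq0$. For a word $w=s_1\cdots s_k$, put $T_w=T_{s_1}\cdots T_{s_k}$. A family $V$ on a space containing $H$ is a *dilation* of $T$ if $P_HV_w|_H=T_w$ for all words $w$. It is a *lift* if $V_s^*|_H=T_s^*$ for all $s$. Every lift is a dilation. We write $D_X=(I-X^*X)^{1/2}$.

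### Known results

- Andô [2] proved that two commuting contractions have a commuting isometric lift and a commuting unitary dilation. Parrott [12] showed that this fails for three.
- Sau [14] constructed Andô lifts explicitly, in particular in Schäffer's triangular form on $H\oplus H^2(\mathcal F)$. Ball and Sau [3] developed this into a model theory. Sau [14, §6.2(III)] asked for a Schäffer-type *unitary* dilation. Pal and Sahasrabuddhe [11] obtained one under additional conditions.
- Opěla [10] proved that commutation relations prescribed by a graph can always be preserved in a unitary dilation if and only if the graph is a forest.
- Davidson and Katsoulis [5], and Ghosh and Sau [7], proved dilation theorems for $T_1T_2=T_2f(T_1)$, where $f$ is a finite Blaschke product. Among word relations, this covers $ab=ba^n$.
- For more general monoids, Li and Suryawanshi [9] and Chakraborty [4] obtain dilations under positivity or complete contractivity hypotheses on the representation.
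- For inexact relations, Foias, Frazho and Kaashoek [6] proved an approximate commutant lifting theorem. An intertwining error $\delta$ becomes at most $\sqrt{2\delta}$ for a suitable *contractive* lifting of the intertwiner.

### New results

Let $R$ be a family of relations $r=(u_r,v_r)$ between nonempty words over $S$. Both $S$ and $R$ may be infinite. The *left graph* of $R$ has vertex set $S$ and, for each $r$, one edge joining the first letters of $u_r$ and $v_r$. The *right graph* is defined using last letters. Loops and double edges count as cycles. Following Adian [1], call $R$ *left cycle-free* if its left graph has no cycle, and *cycle-free* if neither graph has one.

For contractions $X,Y$ on $H$, define
$$d(X,Y)=\inf\|\tilde X-\tilde Y\|.$$
The infimum is over all Hilbert spaces $N\supseteq H$ and isometries $\tilde X,\tilde Y:H\to N$ with $P_H\tilde X=X$ and $P_H\tilde Y=Y$.

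**Theorem 1.** Let $T$ be an arbitrary family of contractions, and put $d_r=d(T_{u_r},T_{v_r})$.

(a) If $R$ is left cycle-free, then $T$ has an isometric lift $V$, given by the Schäffer-type formula (5) below, such that
$$\|V_{u_r}-V_{v_r}\|=d_r\le\sqrt{2\,\|T_{u_r}-T_{v_r}\|}\qquad\text{for all }r\in R.$$

(b) If $R$ is cycle-free, then $T$ has a unitary dilation with the same errors $d_r$.

(c) Every isometric dilation $V$ satisfies $\|V_{u_r}-V_{v_r}\|\ge d_r$. For the relation $ab=ba$, equality occurs in the inequality in (a) for every value of $\|T_aT_b-T_bT_a\|$ in $[0,2]$.

In particular, the dilation satisfies every relation of $R$ that $T$ satisfies. Thus Andô's theorem holds for the braid relation $aba=bab$, for $a^p=b^q$, and for every Baumslag–Solitar relation $ab^p=b^qa$ with $p,q\geq1$. For a commuting pair, Sau's Schäffer model is an instance of (5); see §7.

Say that $R$ has the *isometric* (*unitary*) *dilation property* if every family of contractions satisfying $R$ has an isometric (unitary) dilation satisfying $R$. Call $R$ *homogeneous* if the letters can be given positive integer weights so that the two sides of each relation have equal total weight.

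**Theorem 2.**

(a) A single relation between two distinct words has the isometric dilation property if and only if their first letters differ. It has the unitary dilation property if and only if their first letters differ and their last letters differ.

(b) A homogeneous family $R$ has the unitary dilation property if and only if some cycle-free subfamily implies all the relations of $R$ (as monoid relations).

(c) The standard presentation of an Artin monoid has the unitary dilation property if and only if the graph with edges $\{s,t\}$, for $s\ne t$ and $m_{st}<\infty$, is a forest. In particular, the braid monoid $B_n^+$ has it exactly when $n\le3$.

Theorem 3, in §7, answers Sau's question for every commuting pair.

To my knowledge these results are new, apart from the special cases credited above. They concern word relations, so they do not contain the results of [5, 7] for general Blaschke products.

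The main difficulty is to replace the space $H^2(\mathcal F)$. We construct the inner product of the new space by summing over chains of cells in the Cayley complex of the monoid (§§3–4).

We use two classical theorems.

**Adian's theorem** [1, 13]. If $R$ is left cycle-free, the monoid $\langle S\mid R\rangle$ is left cancellative. If $R$ is cycle-free, this monoid embeds in the group with the same presentation. (The infinite case follows from the finite case, because derivations are finite.)

**Krein's theorem** [8]. Let $N_0$ be a closed subspace of $N$, and let $A_0:N_0\to N$ be bounded, with $\langle A_0x,x\rangle$ real for all $x\in N_0$. Then $A_0$ has a self-adjoint extension to $N$ of the same norm.

## 2. The quantity $d(X,Y)$

**Lemma 4.** Let $X,Y$ be contractions on $H$.

1. The infimum defining $d(X,Y)$ is attained with $N=H\oplus H\oplus H$.
2. If $X$ and $Y$ are isometries, then $d(X,Y)=\|X-Y\|$.
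3. $d(X,Y)^2\le2\|X-Y\|$.
4. $d(X^*,Y^*)=d(X,Y)$.

*Proof.* Admissible isometries have the form $\tilde X=\binom XA$, $\tilde Y=\binom YB$, where $A^*A=D_X^2$ and $B^*B=D_Y^2$. This gives part 2.

*Part 1.* By polar decomposition, $B^*A=D_YCD_X$ for a contraction $C$ on $H$. Every contraction $C$ occurs: take $A=\binom C{D_C}D_X$ and $B=\binom I0D_Y$. Hence
$$d(X,Y)^2=\inf_{\|C\|\le1}\big\|2I-2\operatorname{Re}(Y^*X+D_YCD_X)\big\|.$$
In the weak operator topology the unit ball is compact and the norm is lower semicontinuous, so the infimum is attained.

*Part 3.* Put $\delta=\|X-Y\|$, fix $\epsilon>0$, and let $Z=(2\delta+\epsilon)I-(X-Y)^*(X-Y)$. We have
$$X^*X-Y^*Y+(X-Y)^*(X-Y)=2\operatorname{Re}X^*(X-Y)\le2\delta I,$$
and the same holds with $X$ and $Y$ exchanged. Therefore $\pm(D_X^2-D_Y^2)\le Z-\epsilon I$, and in particular $Z\ge\epsilon I$.

The positive operators $F_X=Z^{-1/2}D_X^2Z^{-1/2}$ and $F_Y=Z^{-1/2}D_Y^2Z^{-1/2}$ thus satisfy $\|F_X-F_Y\|\le1$. Operator monotonicity of the square root gives $\|F_X^{1/2}-F_Y^{1/2}\|\le1$. The choices $A=F_X^{1/2}Z^{1/2}$ and $B=F_Y^{1/2}Z^{1/2}$ are admissible, and $(A-B)^*(A-B)\le Z$. So $\|\tilde X-\tilde Y\|^2\le2\delta+\epsilon$.

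*Part 4.* By symmetry it suffices to show $d(X^*,Y^*)\le\eta:=d(X,Y)$. We may assume $\eta<2$. Take optimal $\tilde X,\tilde Y$, and enlarge $N$ so that $\tilde X$ extends to a unitary $\hat X$ on $N$.

Put $\Sigma=\tilde Y+\tilde X$ and $\Delta=\tilde Y-\tilde X$. Then $\|\Sigma h\|^2+\|\Delta h\|^2=4\|h\|^2$, and $\langle\Delta h,\Sigma h\rangle$ is purely imaginary. So $\Sigma$ has closed range, and the map $\Sigma h\mapsto-i\Delta h$ is symmetric with norm at most $\tau=\eta/\sqrt{4-\eta^2}$. Let $L$ be a self-adjoint extension with $\|L\|\le\tau$.

The identity $iL\Sigma=\Delta$ says that the unitary $Q=(I-iL)^{-1}(I+iL)$ satisfies $Q\tilde X=\tilde Y$. Moreover,
$$\|Q-I\|\le2\tau/\sqrt{1+\tau^2}=\eta.$$
The isometries $\hat X^*|_H$ and $(Q\hat X)^*|_H$ are admissible for $(X^*,Y^*)$, and their distance is at most $\eta$. ∎

## 3. Galleries

In §§3–4, $R$ is left cycle-free and $M=\langle S\mid R\rangle$ is the monoid it presents.

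Write $m\le m'$ if $m'\in mM$. No nonempty word represents $1$, because relations have nonempty sides. By left cancellation, $mw\ne m$ for every nonempty word $w$. Hence $\le$ is a partial order.

We use the following terms.

- An *edge* is a pair $e=(m,s)\in M\times S$. Its *base* is $m$.
- For $w=s_1\cdots s_k$, the *path* $[m,w]$ is the sequence of edges $(ms_1\cdots s_{i-1},s_i)$, $1\le i\le k$. These edges are distinct, since their bases strictly increase.
- A *cell* is a pair $c=(m,r)\in M\times R$. Its base is $m$, and its *sides* are $c^-=[m,u_r]$ and $c^+=[m,v_r]$.
- A *gallery* of length $n\ge0$ from $e_0$ to $e_n$ is a sequence $(e_0,c_1,e_1,\dots,c_n,e_n)$ in which $c_i\ne c_{i+1}$, and $e_{i-1},e_i$ lie on opposite sides of $c_i$. The $i$th crossing is *positive* if it goes from $c_i^-$ to $c_i^+$, and *negative* otherwise.

**Lemma 5.** Let $(e_0,c_1,\dots,c_n,e_n)$ be a gallery with $n\ge1$.

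(a) No path contains both $e_0$ and $e_n$. In particular, $e_0\ne e_n$.

(b) If $x\in M$ and $e_0,e_n$ are based in $xM$, then every $c_i$ is based in $xM$.

*Proof.* We first show that a certain system of equations in bijections is always solvable. A gallery violating (a) or (b) will then give an unsolvable instance.

*Step 1: the equations.* Fix a countably infinite set $\Omega$. A *labelling* assigns to each edge $e$ a bijection
$$\phi_e:(\{e\}\times\mathbb N)\sqcup\Omega\to\Omega.$$
For a path $p$ consisting of $e$ followed by $p'$, define recursively the bijection
$$\phi_p=\phi_e\circ(\mathrm{id}\sqcup\phi_{p'}):(p\times\mathbb N)\sqcup\Omega\to\Omega,$$
with $\phi_\emptyset=\mathrm{id}_\Omega$. Given a bijection $g_c:c^-\times\mathbb N\to c^+\times\mathbb N$, say that the labelling *solves* $c$ if
$$\phi_{c^-}=\phi_{c^+}\circ(g_c\sqcup\mathrm{id}_\Omega).\tag{1}$$

We claim that any finite set $Y$ of cells can be solved simultaneously, whatever the $g_c$ are. For $c=(m,r)$, equation (1) contains the labels of the two first edges once each. These edges are distinct, and all the other edges involved have base $>m$. So (1) can be solved for either of the two first labels in terms of the remaining labels.

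Start with any labelling. List the bases of the cells of $Y$ so that $m'$ precedes $m$ whenever $m'>m$, and treat them in this order. At the base $m$, the relations $r$ with $(m,r)\in Y$ form a finite subforest of the left graph. Root each of its trees and work outwards, solving each equation for the label $\phi_{(m,s)}$ of the vertex $s$ farther from the root. This changes only labels of edges based at $m$, and these do not occur in cells with an earlier base. The claim follows.

Note that $g_c$ need not be chosen until $c$ is reached. Also, for a given $x$, all bases in $xM$ may be treated first.

*Step 2: a conserved quantity.* Choose a word $\hat m$ representing each $m\in M$. Given a labelling, let $\psi_m=\phi_{[1,\hat m]}|_\Omega$, which is injective. For $e=(m,s)$ and $j\in\mathbb N$, put
$$\pi(e,j)=\psi_m(\phi_e(e,j)).$$

For each edge $e=(m,s)$, fix a derivation of $\widehat{ms}$ from $\hat ms$. A step $yu_rz\leftrightarrow yv_rz$ uses the cell $(y,r)$. Let $Y_e$ be the finite set of cells used.

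The map $p\mapsto\phi_p|_\Omega$ turns concatenation into composition, and (1) implies $\phi_{c^-}|_\Omega=\phi_{c^+}|_\Omega$. So if $Y_e$ is solved, then $\psi_m\circ\phi_e|_\Omega=\psi_{ms}$. Consequently, if a path $p$ starts at $m$ and $Y_e$ is solved for all $e\in p$, then
$$\pi=\psi_m\circ\phi_p\quad\text{on }p\times\mathbb N.\tag{2}$$

Let $Y_0$ consist of $c_1,\dots,c_n$ together with the sets $Y_e$ for all edges $e$ of these cells. Given distinct $j_0,\dots,j_n\in\mathbb N$, we can choose the maps $g_{c_i}$ so that
$$g_{c_i}^{\pm1}(e_{i-1},j_{i-1})=(e_i,j_i),$$
where the sign is that of the crossing. Indeed, a cell never occurs at two consecutive indices. The conditions on it therefore define a finite partial injection between countably infinite sets, and this extends to a bijection. With these choices, (1) and (2) show that every labelling solving $Y_0$ satisfies
$$\pi(e_0,j_0)=\pi(e_1,j_1)=\dots=\pi(e_n,j_n).\tag{3}$$

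*Step 3: proof of (a).* Suppose that a path $p$ contains $e_0$ and $e_n$. Solve $Y_0\cup\bigcup_{e\in p}Y_e$. By (2), $\pi$ is injective on $p\times\mathbb N$. This contradicts (3).

*Step 4: proof of (b).* All edges of a cell based in $xM$ are based in $xM$. If (b) fails, we may therefore pass to a subgallery and assume that $e_0,e_n$ are based in $xM$ but no $c_i$ is.

Choose paths $p\ni e_0$ and $q\ni e_n$ starting at $x$, and let $Y=Y_0\cup\bigcup_{e\in p\cup q}Y_e$. First solve the cells of $Y$ based in $xM$, with arbitrary $g_c$. The later steps do not change $\phi_p$ or $\phi_q$. Now choose distinct $j_0,\dots,j_n$ with $\phi_p(e_0,j_0)\ne\phi_q(e_n,j_n)$. Choose the $g_{c_i}$ as in Step 2 and solve the rest of $Y$. Since $\psi_x$ is injective, (2) contradicts (3). ∎

Part (a) with $n=1$ shows that the two sides of a cell are disjoint. It has four further consequences.

**(G1)** A gallery never repeats an edge. Hence only finitely many galleries of positive length have all their cells in a given finite set.

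**(G2)** Galleries starting at the same edge $e$ never cross a cell in opposite directions. Otherwise we could follow the first gallery to that cell, cross it, and return along the second. This would be a gallery of positive length from $e$ to $e$.

**(G3)** All galleries of positive length from $e$ to $f$ have the same first cell. Otherwise the reverse of one, followed by another, would be a gallery of positive length from $f$ to $f$. By induction on $n$, there are only finitely many galleries of length $n$ from $e$ to $f$.

**(G4)** Every nonempty finite set $Y$ of cells contains a cell with a side that shares no edge with any other cell of $Y$. Otherwise we could always leave a cell through a shared edge on the side opposite to the one we entered by. This would give arbitrarily long galleries in $Y$, contrary to (G1).

## 4. The model space

Fix Hilbert spaces $\mathcal E_s$ for $s\in S$. Put $\mathcal E_{s_1\cdots s_k}=\mathcal E_{s_1}\oplus\dots\oplus\mathcal E_{s_k}$. For edges and paths, put $\mathcal E_{(m,s)}=\mathcal E_s$ and $\mathcal E_{[m,w]}=\mathcal E_w$. Given operators $\iota_e:\mathcal E_e\to K$, let $\iota_p:\mathcal E_p\to K$ denote the row $(\iota_e)_{e\in p}$.

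Suppose that contractions $A_c:\mathcal E_{c^-}\to\mathcal E_{c^+}$ are given. The *weight* of a crossing of $c$ from $e$ to $f$ is the block $\mathcal E_e\to\mathcal E_f$ of $A_c$ if the crossing is positive, and of $A_c^*$ if it is negative. The weight of a gallery is the composition of the weights of its crossings. A gallery of length zero has weight $I$.

**Lemma 6.** Let $Y$ be a finite set of cells. Let $k^Y(f,e)$ be the sum of the weights of all galleries from $e$ to $f$ with cells in $Y$. Then there are isometries $\iota_e$ from the spaces $\mathcal E_e$ into a common Hilbert space such that $\iota_f^*\iota_e=k^Y(f,e)$ for all edges $e,f$.

*Proof.* The sums are finite by (G1), and $k^Y(e,f)=k^Y(f,e)^*$. We use induction on $|Y|$. For $Y=\emptyset$, take isometries with mutually orthogonal ranges.

Otherwise choose a cell $c\in Y$ and a side $q$ of $c$ as in (G4). Let $p$ be the other side, and let $A:\mathcal E_q\to\mathcal E_p$ be $A_c$ or $A_c^*$, as appropriate. Let $\iota'_e$ be the isometries for $Y'=Y\setminus\{c\}$.

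By Lemma 5(a), $\iota'_p$ and $\iota'_q$ are isometries. Since $q$ meets no cell of $Y'$, the range of $\iota'_q$ is orthogonal to that of $\iota'_f$ for every $f\notin q$. Define
$$\iota_q=\iota'_pA+\iota'_qD_A,\qquad \iota_f=\iota'_f\quad(f\notin q).$$
Then $\iota_q$ is an isometry. By Lemma 5(a), this proves the required formula for $e,f\in q$.

In a gallery with cells in $Y$, an edge of $q$ can occur only at an end. Every crossing of $c$ involves such an edge. Hence $k^Y(f,e)=k^{Y'}(f,e)$ when $e,f\notin q$, as required.

Finally, let $e\in q$ and $f\notin q$. The galleries from $e$ to $f$ in $Y$ are exactly those that cross $c$ to some $e'\in p$ and continue by a gallery in $Y'$. Writing $A(e',e)$ for the blocks of $A$, we get
$$k^Y(f,e)=\sum_{e'\in p}k^{Y'}(f,e')A(e',e)=\iota_f^*\iota_e.\qquad∎$$

**Proposition 7.** Let $G_r:\mathcal E_{u_r}\to\mathcal E_{v_r}$ be arbitrary unitaries. There are a Hilbert space $K$ and isometries $W_s:K\to K$ and $J_s:\mathcal E_s\to K$ such that
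$$J_s^*W_s=0,\qquad W_{u_r}=W_{v_r},\qquad J_{u_r}=J_{v_r}G_r.\tag{4}$$
Here, for $w=s_1\cdots s_k$, the operator $J_w:\mathcal E_w\to K$ is the row
$$J_w=[\,J_{s_1},\ W_{s_1}J_{s_2},\ \dots,\ W_{s_1\cdots s_{k-1}}J_{s_k}\,].$$

*Proof.* Give each cell $c=(m,r)$ the operator $G_c=G_r$. Let $k_n(f,e)$ be the total weight of the galleries of length $n$ from $e$ to $f$. This is a finite sum by (G3). Let $k_n^Y(f,e)$ be the same sum restricted to galleries with cells in a finite set $Y$.

*Convergence and positivity.* Fix $e,f$ and a complex number $z$ with $|z|\le1$. Put $A_c=zG_c$ if some gallery starting at $e$ crosses $c$ positively, and $A_c=\bar zG_c$ otherwise. By (G2), this multiplies the weight of each gallery of length $n$ starting at $e$ by $z^n$. Lemma 6 gives
$$\Big\|\sum_nz^nk_n^Y(f,e)\Big\|\le1.$$
By Cauchy's estimate, $\|k_n^Y(f,e)\|\le1$.

For each $n$, we have $k_n^Y(f,e)=k_n(f,e)$ once $Y$ is large enough. So for $0\le t<1$,
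$$k^{(t)}(f,e):=\sum_nt^nk_n(f,e)=\lim_Y\sum_nt^nk_n^Y(f,e)$$
in norm. Lemma 6 with $A_c=tG_c$ shows that $k^{(t)}$ is a positive semidefinite kernel with contractive values.

Fix an ultrafilter on $[0,1)$ converging to $1$, and let $k(f,e)$ be the weak operator limit of $k^{(t)}(f,e)$ along it. The kernel $k$ is positive semidefinite. Hence $k(f,e)=\iota_f^*\iota_e$ for operators $\iota_e:\mathcal E_e\to K$ whose ranges span a dense subspace of a Hilbert space $K$. By Lemma 5(a), $\iota_p$ is an isometry for every path $p$.

*The operators.* Left multiplication by $x\in M$ acts on edges and cells through their bases. It is injective by left cancellation. By Lemma 5(b), it gives a bijection from the galleries joining $e$ to $f$ onto those joining $xe$ to $xf$. This bijection preserves lengths and weights, so $k(xf,xe)=k(f,e)$.

Therefore
$$W_s\iota_e=\iota_{se},\qquad J_s=\iota_{(1,s)}$$
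define isometries, and $W_{u_r}=W_{v_r}$. For every edge $e$, the edges $(1,s)$ and $se$ are distinct and lie on a common path. Hence $J_s^*W_s=0$.

*The last identity.* Note that $J_w=\iota_{[1,w]}$. Let $c=(1,r)$, $e\in c^-$ and $f\in c^+$. By (G3), every gallery from $e$ to $f$ begins by crossing $c$. Its remainder joins two edges of $c^+$, so it has length zero by Lemma 5(a). Thus $(e,c,f)$ is the only such gallery, and $J_{v_r}^*J_{u_r}=G_r$.

The isometries $J_{u_r}$ and $J_{v_r}G_r$ now satisfy $(J_{v_r}G_r)^*J_{u_r}=I$. They are therefore equal. ∎

## 5. Proof of Theorem 1

**(a)** Take $\mathcal E_s=\mathcal E:=\ell^2(\mathbb N;H)$ and $C_sh=(D_{T_s}h,0,0,\dots)$. For $w=s_1\cdots s_k$, define $C_w:H\to\mathcal E_w$ by
$$C_wh=\big(C_{s_i}T_{s_{i+1}\cdots s_k}h\big)_{i=1}^k.$$
Telescoping gives $C_w^*C_w=I-T_w^*T_w$.

Fix $r=(u,v)$. By Lemma 4, there are $A,B:H\to H\oplus H$ such that $\binom{T_u}A$ and $\binom{T_v}B$ are isometries at distance $d_r$. The maps $C_uh\mapsto Ah\oplus0$ and $C_vh\mapsto Bh\oplus0$ into $H\oplus H\oplus\mathcal E$ are isometric. The orthogonal complements of their domains and ranges all have dimension $\dim\mathcal E$. They therefore extend to unitaries $\alpha$ and $\beta$ from $\mathcal E_u$ and $\mathcal E_v$ onto $H\oplus H\oplus\mathcal E$. Put $G_r=\beta^*\alpha$, so that
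$$\|(G_rC_u-C_v)h\|=\|(A-B)h\|\qquad(h\in H).$$

Apply Proposition 7, and define on $H\oplus K$
$$V_s=\begin{pmatrix}T_s&0\\J_sC_s&W_s\end{pmatrix}.\tag{5}$$
This is a lift of $T$, and each $V_s$ is an isometry because $J_s^*W_s=0$. Induction on the length of $w$ gives
$$V_w=\begin{pmatrix}T_w&0\\J_wC_w&W_w\end{pmatrix}.$$
By (4),
$$V_u-V_v=\begin{pmatrix}T_u-T_v&0\\J_v(G_rC_u-C_v)&0\end{pmatrix}.$$
Since $J_v$ is an isometry, this operator has norm $d_r$. The upper bound on $d_r$ is part 3 of Lemma 4.

**(b)** We alternate isometric lifts and coisometric extensions. Put $T^{(0)}=T$ and $H_0=H$.

- For even $n$, let $T^{(n+1)}$ on $H_{n+1}$ be the lift of $T^{(n)}$ given by (a).
- For odd $n$, apply (a) to the adjoints of $T^{(n)}$ and the reversed relations, which are left cycle-free. Let $T^{(n+1)}$ on $H_{n+1}$ consist of the adjoints of the resulting isometries.

Each family dilates all the earlier ones. By (a) and parts 2 and 4 of Lemma 4,
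$$\|T^{(n)}_{u_r}-T^{(n)}_{v_r}\|=d(T^{(n)}_{u_r},T^{(n)}_{v_r})=d_r\qquad(n\ge1).$$

If a compression of a contraction is an isometry, then the contraction extends that isometry. Hence the isometries $T_s^{(n)}$ with $n$ odd extend one another. They define an isometry $U_s$ on the completion of $\bigcup_nH_n$. The family $U$ dilates every $T^{(n)}$, and $\|U_{u_r}-U_{v_r}\|=d_r$.

For even $n\ge2$ and $h\in H_n$, we have $\|U_s^*h\|\ge\|T_s^{(n)*}h\|=\|h\|$. So $U_s^*$ is also an isometry, and $U_s$ is unitary.

**(c)** The isometries $V_{u_r}|_H$ and $V_{v_r}|_H$ are admissible in the definition of $d_r$. This gives the lower bound.

Now let $0\le\delta\le2$. On $\mathbb C^4$, with orthonormal basis $\varepsilon_0,\dots,\varepsilon_3$, define contractions by
$$T_a\varepsilon_0=\varepsilon_1,\quad T_a\varepsilon_2=\varepsilon_3,\qquad T_b\varepsilon_0=\varepsilon_2,\quad T_b\varepsilon_1=(1-\delta)\varepsilon_3,$$
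with the remaining basis vectors sent to $0$. Then $\|T_{ab}-T_{ba}\|=\delta$. Any isometries $\tilde X,\tilde Y$ admissible for $(T_{ab},T_{ba})$ satisfy $\tilde X\varepsilon_0=\varepsilon_3$ and $\langle\tilde Y\varepsilon_0,\varepsilon_3\rangle=1-\delta$. Hence $\|(\tilde X-\tilde Y)\varepsilon_0\|^2=2\delta$. ∎

## 6. Proof of Theorem 2

Sufficiency in every part follows from Theorem 1. For necessity, note that reversing all words preserves the unitary dilation property, as one sees by taking adjoints.

**(a)** By this remark, it suffices to show that the isometric dilation property fails when $u=au'$ and $v=av'$. Assume $n=|u|\le|v|$.

Let $H$ have an orthonormal basis $(\varepsilon_w)$ indexed by the words of length less than $n$. Put $T_s\varepsilon_w=\varepsilon_{sw}$ if $|sw|<n$, and $T_s\varepsilon_w=0$ otherwise. Then $T_u=T_v=0$, whereas
$$T_{u'}\varepsilon_\emptyset=\varepsilon_{u'}\ne T_{v'}\varepsilon_\emptyset.$$
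An isometric dilation with $V_u=V_v$ would satisfy $V_{u'}=V_{v'}$. Compressing to $H$ would give $T_{u'}=T_{v'}$, a contradiction.

**(b)** The counterexample develops the idea of Parrott and Opěla. Let $\ell$ denote the weight. Well-order $R$ by nondecreasing weight, and keep a relation exactly when it does not follow from those kept before it. The kept relations imply all of $R$. Suppose that they are not cycle-free.

Let $(u,v)$ be the first kept relation that closes a cycle in either graph, and let $R'$ consist of the relations kept before it. Then $R'$ is cycle-free. After reversing words if necessary, the first letters $a,b$ of $u,v$ lie in the same component of the left graph of $R'$. Put $n=\ell(u)$.

Let $\Gamma$ be the group presented by $R'$, with left regular representation $\lambda$. By Adian's theorem, $\lambda_u\ne\lambda_v$. On $\mathbb C^n$, with orthonormal basis $\varepsilon_0,\dots,\varepsilon_{n-1}$, let $\sigma\varepsilon_j=\varepsilon_{j+1}$ for $j<n-1$ and $\sigma\varepsilon_{n-1}=0$. Define
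$$T_s=\lambda_s\otimes\sigma^{\ell(s)}\quad\text{on }\ell^2(\Gamma)\otimes\mathbb C^n.$$
These contractions satisfy $R$. Indeed, relations of weight less than $n$ hold in $\Gamma$, and $T_w=0$ whenever $\ell(w)\ge n$.

Suppose that $V$ is an isometric dilation satisfying $R$. For letters with $\ell(s)\le n$, define isometries from $\ell^2(\Gamma)$ into the dilation space by
$$Z_s\xi=V_s(\lambda_s^{-1}\xi\otimes\varepsilon_{n-\ell(s)}).$$
We have $V_{w'}h=T_{w'}h$ whenever $\|T_{w'}h\|=\|h\|$. So for every word $w=sw'$ of weight at most $n$,
$$V_w(\xi\otimes\varepsilon_{n-\ell(w)})=Z_s\lambda_w\xi.\tag{6}$$

Every relation of $R'$ has weight at most $n$. Applying (6) to its two sides shows that $Z_s=Z_t$ whenever $s,t$ are adjacent in the left graph of $R'$. Hence $Z_a=Z_b$. Applying (6) to $u$ and $v$ now gives $\lambda_u=\lambda_v$, a contradiction.

**(c)** The Artin relations are $sts\cdots=tst\cdots$, with $m_{st}\ge2$ letters on each side, one for each pair with $m_{st}<\infty$. They are homogeneous, and both of their graphs equal the graph in the statement. The relation for $\{s,t\}$ does not follow from the others, because no other relation applies to a word in $s$ and $t$ alone. Now apply (b). For $B_n^+$, the graph is complete on $n-1$ vertices. ∎

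## 7. A Schäffer-type unitary Andô dilation

For a commuting pair, no limiting process is needed. Let $T_1T_2=T_2T_1$, and write $\mathcal D_X=\overline{\operatorname{ran}}\,D_X$. With auxiliary Hilbert spaces $\mathcal L_1,\mathcal L_2$, put
$$\mathcal E_s=\mathcal D_{T_s}\oplus\mathcal L_s,\quad \mathcal E_s'=\mathcal D_{T_s^*}\oplus\mathcal L_s,\quad \mathcal F=\mathcal E_1\oplus\mathcal E_2,\quad \mathcal F'=\mathcal E_1'\oplus\mathcal E_2'.$$
The Julia–Halmos operators
$$\Theta_s=\begin{pmatrix}T_s&B_s\\C_s&E_s\end{pmatrix}:=\begin{pmatrix}T_s&D_{T_s^*}\\D_{T_s}&-T_s^*\end{pmatrix}\oplus I_{\mathcal L_s}:\ H\oplus\mathcal E_s'\to H\oplus\mathcal E_s$$
are unitary. Applying them in succession, in the two possible orders, gives unitaries $H\oplus\mathcal F'\to H\oplus\mathcal F$:
$$\Theta_{12}=\begin{pmatrix}T_1T_2&B_1&T_1B_2\\C_1T_2&E_1&C_1B_2\\C_2&0&E_2\end{pmatrix},\qquad
\Theta_{21}=\begin{pmatrix}T_2T_1&T_2B_1&B_2\\C_1&E_1&0\\C_2T_1&C_2B_1&E_2\end{pmatrix}.$$

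As in [2, 14], choose the $\mathcal L_s$ so that the isometric map
$$C_1T_2h\oplus C_2h\longmapsto C_1h\oplus C_2T_1h$$
extends to a unitary $G$ on $\mathcal F$. Then $(I\oplus G)\Theta_{12}$ and $\Theta_{21}$ agree on $H$. Hence
$$I\oplus G'=\Theta_{12}^*(I\oplus G^*)\Theta_{21}\tag{7}$$
defines a unitary $G'$ on $\mathcal F'$.

Let $P$ be the projection of $\mathcal F$ onto $\mathcal E_1$. Identify $\mathcal F$ with the constants in the Hardy space $H^2(\mathcal F)$, and write $M_\varphi$ for multiplication by $\varphi$. Put
$$W_1=M_{(P^\perp+zP)G},\quad W_2=M_{G^*(P+zP^\perp)},\quad J_1x=x\oplus0,\quad J_2y=G^*(0\oplus y).$$
Each $W_s$ is an isometry whose range has orthogonal complement $\operatorname{ran}J_s$. So the row $[J_s,W_s]$ is unitary. Direct multiplication gives
$$W_1W_2=W_2W_1=M_z,\qquad J_1x+W_1J_2y=x\oplus y,\qquad W_2J_1x+J_2y=G^*(x\oplus y).\tag{8}$$
Thus these operators solve (4) for the commutation relation, and with them formula (5) is exactly Sau's Schäffer model.

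Define $W_s'$ and $J_s'$ on $H^2(\mathcal F')$ by the same formulas, using $G'$ and the projection onto $\mathcal E_1'$.

**Theorem 3.** The operators
$$U_s=\begin{pmatrix}W_s'^*&0&0\\B_sJ_s'^*&T_s&0\\J_sE_sJ_s'^*&J_sC_s&W_s\end{pmatrix},\qquad s=1,2,$$
on $H^2(\mathcal F')\oplus H\oplus H^2(\mathcal F)$ are commuting unitaries that dilate $(T_1,T_2)$. Their restrictions to $H\oplus H^2(\mathcal F)$ are Sau's isometries.

*Proof.* The dilation property and the last assertion follow from the triangular form.

On a vector $(f',h,f)$, the operator $U_s$ acts in three steps:

1. It splits $f'$ into $W_s'^*f'$ and $J_s'^*f'$.
2. It applies $\Theta_s$ to $(h,J_s'^*f')$, obtaining $(\tilde h,x)$.
3. It merges $x$ and $f$ into $J_sx+W_sf$.

Each step is unitary, so $U_s$ is unitary.

By (8) and its primed version, both $U_1U_2$ and $U_2U_1$ send $(f',h,f)$ to a vector of the form $(M_z^*f',\,h_1,\,\xi+zf)$ with $\xi\in\mathcal F$. For $U_1U_2$,
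$$(h_1,\xi)=\Theta_{12}\big(h,\,G'f'(0)\big).$$
For $U_2U_1$,
$$(h_1,\xi)=(I\oplus G^*)\Theta_{21}\big(h,\,f'(0)\big).$$
These are equal by (7). ∎
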